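# Kinetic Theory of Spin Coherence in Semiconductors: Complete Dephasing by Coulomb Scattering from Arbitrary Initial States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time spin coherence of the nonlinear kinetic spin Bloch equations, with Pauli blocking and a Hartree-Fock field of any strength. Coulomb scattering alone destroys the spin of every initial state if and only if the precession field is momentum dependent and has no fixed axis. The decay is exponential in a bounded momentum region, while in the whole momentum space the worst case is a power law. For electron-hole exchange we obtain a sharp lower bound on the relaxation rate that is independent of the electron distribution.

## I. INTRODUCTION

Four results are proved here for the kinetic spin Bloch equations of Wu and co-workers [1–4]. They hold at any spin polarization and any degeneracy, and arbitrarily far from equilibrium.

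(i) The rotation-invariant incoherent sum of the spin coherence never increases, and its loss by Coulomb scattering has an explicit lower bound (Theorem 1).

(ii) Its limit at long times is found for every initial state and every analytic precession field (Theorem 2).

(iii) When the dephasing is complete, it is exponential in a bounded momentum region (Theorem 3). Without a cutoff it obeys a power-law bound, and no faster type of bound is possible (Theorem 4).

(iv) Pauli blocking cannot reduce the relaxation by electron-hole exchange below a rate fixed by the holes alone (Theorem 5).

Wu and Metiu found that Coulomb scattering does not dephase spins that precess at a common frequency, and attributed the decay to electron-hole exchange [2]. Wu and Ning then showed that spin-conserving scattering dephases the spins irreversibly once the frequency depends on momentum [3]. Glazov and Ivchenko established the role of electron-electron collisions in the D'yakonov-Perel' mechanism [5]. Later analytical treatments work at small polarization [6–8] or with disorder scattering [9]. At large polarization, numerical solutions show that the Hartree-Fock field strongly slows the dephasing [4,10]. Such calculations cannot exclude that the field stops it altogether for some states. For electron-hole exchange, Zhou and Wu showed numerically that Pauli blocking makes the rate much smaller than the golden-rule value [11].

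On the mathematical side, existence theorems are known for matrix-valued Boltzmann equations [12,13], and strong convergence to equilibrium is known for the scalar Fermi-Dirac equation under a temperature condition [14]. We know of no earlier proof of spin dephasing for the nonlinear equations. The proof below does not require the charge distribution to reach equilibrium.

## II. KINETIC EQUATIONS

We take $\hbar=m^*=1$, $\varepsilon_k=|k|^2/2$ and dimension $d=2$ or $3$. Momenta lie in $K=\{|k|\le\Lambda\}$, where $\Lambda=\infty$ is allowed. Collisions involving a momentum outside $K$ are dropped. The spin density matrix is $\rho_k=n_k+\mathbf s_k\cdot\boldsymbol\sigma$, and the Pauli principle $0\le\rho_k\le1$ reads

$$|\mathbf s_k|\le\min(n_k,1-n_k).\tag{1}$$

With $A\circ B=(AB+BA)/2$, the kinetic equations are [4]

$$\dot\rho_k=-i\Big[\tfrac12\boldsymbol\Omega_k\cdot\boldsymbol\sigma-\!\int\! V_{k-k'}\rho_{k'}dk',\ \rho_k\Big]+\!\int\! dk'\big[W_{k'\to k}\,\rho_{k'}\circ(1-\rho_k)-W_{k\to k'}\,\rho_k\circ(1-\rho_{k'})\big].\tag{2}$$

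The commutator describes precession in the field $\boldsymbol\Omega_k$ and in the Hartree-Fock field. The scattering rate is $W=W^{ee}+W^b$, where

$$W^{ee}_{k\to k+q}=w(q)\int dp\,\delta(\varepsilon_k+\varepsilon_p-\varepsilon_{k+q}-\varepsilon_{p-q})\,{\rm Tr}[\rho_p(1-\rho_{p-q})]\tag{3}$$

describes an electron going from $k$ to $k+q$ while its partner goes from $p$ to $p-q$. Here $w\propto V^2$. The term $W^b$ collects spin-conserving scattering by impurities, phonons and holes. We assume the following.

1. $V_q$ is real and even, with $|V_q|\le V_0$. The function $w$ is continuous and radial, with $0<w(q)\le C(1+|q|)^{-2(d-1)}$. The statically screened Coulomb potential satisfies this.
2. $\boldsymbol\Omega_k$ is real analytic on $\mathbb R^d$. This covers Rashba and Dresselhaus fields and a Zeeman field with an energy-dependent $g$ factor.
3. $W^b\ge0$, and $\int(W^b_{k\to k'}+W^b_{k'\to k})dk'$ is bounded uniformly in $k$ and $t$. The kernel may contain delta functions, and it may vanish. We call it *elastic* if it is symmetric and conserves $\varepsilon_k$.
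4. $\int n_kdk<\infty$ and $E=\sup_t\int|k|^2n_kdk<\infty$.

Constants $C,c>0$ never depend on time.

The argument of the delta function in Eq. (3) is $q\cdot(p-k-q)$. In polar coordinates, assumption 1 gives

$$\int w\,\delta(q\cdot P-q^2)dq\le\frac C{1+|P|},\qquad\int w\,\delta(q\cdot P)dq\le\frac C{|P|}.$$

Since ${\rm Tr}[\rho_p(1-\rho_{p'})]\le2n_p$, it follows that

$$\int(W^{ee}_{k\to k'}+W^{ee}_{k'\to k})dk'\le C\int\frac{n_p\,dp}{|p-k|}.\tag{4}$$

The right side is bounded, because $n\le1$ and $\int n$ is conserved.

Equation (2) has a unique global solution obeying Eq. (1). Indeed, it has the form $\dot\rho=-i[H,\rho]+G^{\rm in}\circ(1-\rho)-G^{\rm out}\circ\rho$ with $G^{\rm in},G^{\rm out}\ge0$. For given coefficients this linear equation preserves $0\le\rho\le1$. The estimates leading to Eq. (4) make the Picard iteration a contraction in $L^1\cap L^\infty$, on a time step controlled by $\int n$.

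Assumption 4 is automatic if $\Lambda<\infty$. It also holds if $W^b$ is elastic and the initial density and energy are finite. In that case Gronwall's inequality for $\int\min(|k|^2,M)\,n_kdk$, with $M\to\infty$, keeps the energy finite, and the usual symmetrization shows that it is conserved.

## III. MONOTONIC DECAY OF THE SPIN COHERENCE

The spin part of $\rho_k\circ(1-\rho_{k'})$ is $(1-n_{k'})\mathbf s_k-n_k\mathbf s_{k'}$. Hence Eq. (2) gives, without approximation,

$$\dot{\mathbf s}_k=\boldsymbol\Omega_k\times\mathbf s_k+\mathbf h_k+\int R_{k'\to k}\,\mathbf s_{k'}dk'-\nu_k\mathbf s_k,\tag{5}$$

where

$$R_{k\to k'}=W_{k\to k'}(1-n_{k'})+W_{k'\to k}\,n_{k'},\qquad \nu_k=\int R_{k\to k'}dk',\qquad \mathbf h_k=-2\int V_{k-k'}\,\mathbf s_{k'}\times\mathbf s_k\,dk'.\tag{6}$$

Equation (5) describes a spin that precesses and jumps with nonnegative rates $R$. It is carried to $k'$ by an electron if $k'$ is empty, and by a vacancy if $k'$ is filled. By Eq. (4) and assumption 3, $\nu_k\le\Gamma$ for some constant $\Gamma$. Component forms of Eq. (5) appear in Ref. [11], and the picture of a test spin was used at small polarization in Ref. [6].

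Write $\mathbf s_k=|\mathbf s_k|\mathbf e_k$, with $\mathbf e_k$ an arbitrary unit vector where $\mathbf s_k=0$. Define

$$N=\int|\mathbf s_k|dk,\qquad\mathbf S=\int\mathbf s_kdk,\qquad F_{kk'}=|\mathbf s_k||\mathbf s_{k'}|-\mathbf s_k\cdot\mathbf s_{k'}\ge0,$$

and $\Phi=\iint F=N^2-|\mathbf S|^2$. The quantity $N$ bounds the incoherently summed spin coherence $\int|\rho_{k,\uparrow\downarrow}|dk$ of Refs. [3,4] for every quantization axis. The quantity $\Phi$ measures how far the spins are from being parallel. A subscript $L$ means that all integrals are restricted to $|k|\le L$.

**Theorem 1.** *For every $L>0$ and almost every $t$,*

$$-\dot N\ge c_L\Phi_L^2,\qquad c_L=4\Big[L^2\int_{|q|\le2L}\frac{dq}{w(q)}\Big]^{-1}.\tag{7}$$

The constant does not depend on the state, the temperature, $\boldsymbol\Omega$ or $W^b$.

*Proof.* The precession terms are perpendicular to $\mathbf s_k$. Multiplying Eq. (5) by $\mathbf e_k$ and integrating gives

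$$-\dot N=\iint R_{k'\to k}|\mathbf s_{k'}|(1-\mathbf e_k\cdot\mathbf e_{k'})\,dk\,dk'.\tag{8}$$

By Eq. (1), $R_{k'\to k}\ge(W_{k'\to k}+W_{k\to k'})|\mathbf s_k|$. Therefore $-\dot N\ge2\iint W^{ee}_{k\to k'}F_{kk'}$. Equation (1) also gives

$${\rm Tr}[\rho_p(1-\rho_{p'})]=2[n_p(1-n_{p'})-\mathbf s_p\cdot\mathbf s_{p'}]\ge2F_{pp'}.$$

Put $\Pi(q,\omega)=\int F_{k,k+q}\,\delta(\varepsilon_{k+q}-\varepsilon_k-\omega)dk$. Since $F$ is symmetric, the two colliding electrons contribute the same factor $\Pi$, so

$$-\dot N\ge4\int w(q)\,\Pi(q,\omega)^2\,dq\,d\omega.$$

The integral of $\Pi$ over $|q|\le2L$, $|\omega|\le L^2/2$ is at least $\Phi_L$. The Cauchy-Schwarz inequality on this region gives Eq. (7). ∎

## IV. COMPLETE DEPHASING

There are three kinds of precession field:

- (a) $\boldsymbol\Omega_k$ is constant.
- (b) $\boldsymbol\Omega_k$ is not constant but is always parallel to a unit vector $\mathbf u$.
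- (c) All other fields.

Case (b) includes the $g$-factor mechanism of Ref. [3]. Case (c) includes the Rashba field and the bulk Dresselhaus field, with any Zeeman field added. In case (b) we write $N_\perp=\int|\mathbf u\times\mathbf s_k|dk$.

**Theorem 2.** *For every initial state, and also when $W^b=0$,*

$$\lim_{t\to\infty}N(t)=\begin{cases}|\mathbf S(0)|&\text{in case (a)},\\ |\mathbf u\cdot\mathbf S(0)|&\text{in case (b)},\\ 0&\text{in case (c)}.\end{cases}$$

*In case (b), $N_\perp(t)\to0$.*

Thus only the spin protected by an exact conservation law survives. This includes fully polarized Fermi seas at zero temperature.

Let $O_k(\tau)=\exp(\tau\,\boldsymbol\Omega_k\times)$ be the free rotation. We first show that it pulls parallel spins apart.

**Lemma 1.** *In cases (b) and (c), let $\mathcal E$ be a compact set of unit vectors, not containing $\pm\mathbf u$ in case (b). For each $L$ there is a function $z(\eta)$, tending to $0$ as $\eta\to0$, such that*

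$$\big|\{(\tau,k):0\le\tau\le1,\ |k|\le L,\ |O_k(\tau)\mathbf e-\mathbf v(\tau)|\le\eta\}\big|\le z(\eta)$$

*for all $\mathbf e\in\mathcal E$ and all measurable $\mathbf v(\tau)$.*

*Proof.* Put $\mathbf g=O_k(\tau)\mathbf e-O_{k'}(\tau)\mathbf e=\tau\mathbf g_1+\tau^2\mathbf g_2/2+\cdots$. Suppose that $\mathbf g_1$ and $\mathbf g_2$ vanish for all $k,k'$. Then $\mathbf b=\boldsymbol\Omega_k\times\mathbf e$ and $\boldsymbol\Omega_k\times\mathbf b$ are independent of $k$. A nonzero difference $\boldsymbol\Omega_k-\boldsymbol\Omega_{k'}$ is then parallel to both $\mathbf e$ and $\mathbf b$. Since $\mathbf b\perp\mathbf e$, we get $\mathbf b=0$, which is excluded for $\mathbf e\in\mathcal E$.

So $|\mathbf g|^2$ is a nonzero analytic function of $(\tau,k,k')$, and its zero set is null. The measure of $\{|\mathbf g|\le2\eta\}$ in $[0,1]\times\{|k|,|k'|\le L\}$ therefore tends to zero. The convergence is uniform on the compact set $\mathcal E$, because $\mathbf g$ is Lipschitz in $\mathbf e$.

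If $Z_\tau$ are the sections of the set $Z$ in the lemma, then $|Z|^2\le\int_0^1|Z_\tau|^2d\tau\le|\{|\mathbf g|\le2\eta\}|$. ∎

*Proof of Theorem 2.* **Step 1: the spins become parallel.** By Eq. (5), $\Phi_L$ is Lipschitz in time, with constant at most $C(1+\sup_{|k|\le L}|\boldsymbol\Omega_k|)$. By Theorem 1, $\Phi_L^2$ is integrable in time. Hence $\Phi_L\to0$. Since $N-N_L\le E/L^2$, we also have

$$\Phi\le\Phi_L+4NE/L^2.\tag{9}$$

Therefore $\Phi\to0$.

**Step 2: the Hartree-Fock torque becomes small.** The Cauchy-Schwarz inequality gives

$$\|\mathbf h\|_1\le2V_0\iint|\mathbf s_k\times\mathbf s_{k'}|\le2\sqrt2\,V_0N\sqrt\Phi.\tag{10}$$

Let $U(t',t)$ be the propagator of Eq. (5) with $\mathbf h$ omitted and with $R$ taken from the actual solution. Its Dyson series is a sum over jump histories. Each history rotates the initial vector, and the histories starting from a given $k$ have nonnegative weights of total mass one. In particular $U$ does not increase the $L^1$ norm, and

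$$\mathbf s(t')=U(t',t)\mathbf s(t)+\int_t^{t'}U(t',t'')\mathbf h(t'')dt''.\tag{11}$$

**Step 3: free precession must keep the spins parallel.** Write $\mathbf S=|\mathbf S|\mathbf e(t)$ with $|\mathbf e|=1$. Take $t'=t+\tau$ with $0\le\tau\le1$ in Eq. (11), integrate over $k$, and project on $\mathbf e(t+\tau)$. The history without jumps has weight at least $e^{-\Gamma}$, so

$$|\mathbf S(t+\tau)|\le N(t)-\tfrac12e^{-\Gamma}\!\int|\mathbf s_k(t)|\,|O_k(\tau)\mathbf e_k(t)-\mathbf e(t+\tau)|^2dk+\int_t^{t+1}\!\|\mathbf h\|_1dt''.$$

Now use Eq. (10) and $\int|\mathbf s_k||\mathbf e_k-\mathbf e|^2dk=2(N-|\mathbf S|)\le2\sqrt\Phi$. This gives

$$\int|\mathbf s_k(t)|\,|O_k(\tau)\mathbf e(t)-\mathbf e(t+\tau)|^2dk\le C\zeta(t),\qquad\zeta(t)=N(t)-N(t+1)+\sup_{[t,t+1]}\sqrt\Phi.\tag{12}$$

By Theorem 1 and Step 1, $\zeta\to0$.

**Step 4: the limit.** The scattering and Hartree-Fock terms conserve $\mathbf S$. In case (a), $|\mathbf S|$ is therefore constant, and Step 1 proves the claim.

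In the other cases, suppose that $N_\infty=\lim N>0$, and choose $L$ with $N_L\ge N_\infty/2$ for all $t$. Suppose that along a sequence of times tending to infinity, $\mathbf e(t)$ stays in a set $\mathcal E$ allowed by Lemma 1. Since $|\mathbf s_k|\le1/2$, the integral of the left side of Eq. (12) over $\tau$ is then at least $\eta^2[N_\infty-z(\eta)]/2$. For small $\eta$ this contradicts $\zeta\to0$.

Thus $N_\infty=0$ in case (c). In case (b), either $N_\infty=0$ or $|\mathbf u\cdot\mathbf e(t)|\to1$. Both alternatives give $N_\infty=\lim|\mathbf u\cdot\mathbf S|$, and $\mathbf u\cdot\mathbf S$ is conserved. Finally, $N_\perp^2\le N^2-(\mathbf u\cdot\mathbf S)^2\to0$. ∎

## V. RATE OF THE DEPHASING

### A. Bounded momentum region

**Theorem 3.** *Let $\Lambda<\infty$, and let $W^b$ be zero or elastic. For every initial state there are $C,\gamma>0$ such that*

- *$N(t)\le Ce^{-\gamma t}$ in case (c);*
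- *$N_\perp(t)\le Ce^{-\gamma t}$ in case (b), if $\mathbf u\cdot\mathbf S(0)=0$.*

*The same holds for any other $W^b$, provided that*

$$\liminf_{t\to\infty}\int n_k(1-n_k)dk>0.\tag{13}$$

Condition (13) says that the bath does not freeze the gas. The main difficulty is to show that Pauli blocking cannot switch off the collisions at any momentum. The following lemma, proved in Appendix A, does this.

**Lemma 2.** *For $\Lambda<\infty$ and $\mu>0$ there is $c>0$ such that*

$$I(m,k)=\int_{k+q\in K}dq\int dp\,\delta\big(q\cdot(p-k)\big)\,m_p\,m_{p+q}\ge c$$

*for every $k\in K$ and every $m$ supported in $K$ with $0\le m\le1$ and $\int m\ge\mu$.*

*Proof of Theorem 3.* In both situations $N\to0$ by Theorem 2. For zero or elastic $W^b$, Appendix B shows that either $N\equiv0$ or Eq. (13) holds. So we may assume Eq. (13).

**Step 1: a lower bound on the jump rates.** Put $m_k=\min(n_k,1-n_k)-|\mathbf s_k|$. Then $\rho_k\ge m_k$ and $1-\rho_k\ge m_k$. At late times, $\int m\ge\int n(1-n)-N\ge\mu$ for some $\mu>0$. Let $w_0=\min_{|q|\le2\Lambda}w(q)$. Both $W^{ee}_{k\to k+q}$ and $W^{ee}_{k+q\to k}$ are at least

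$$r_{k\to k+q}=2w_0\int dp\,\delta\big(q\cdot(p-k)\big)m_pm_{p+q}.$$

By Eq. (6), $R\ge r$. By Lemma 2, $\int r_{k\to k'}dk'$ is bounded below.

Also $r\le C/|q|$, which is integrable. For a large constant $r_0$, the kernel $\tilde r=\min(r,r_0)$ therefore satisfies

$$0\le\tilde r\le\min(R,r_0),\qquad\int\tilde r_{k\to k'}dk'\ge c_0>0$$

for all $k$ and all late times.

**Step 2: two collisions contract the spin.** We use a Doeblin-type argument. Let $\mathbf f\in L^1$, and in case (b) let $\mathbf f_k\perp\mathbf u$. Let $\hat{\mathbf a}_k$ be the direction of $[U(t+2,t)\mathbf f]_k$. Then

$$\|\mathbf f\|_1-\|U(t+2,t)\mathbf f\|_1=\int|\mathbf f_{k_0}|\,\big\langle\tfrac12|\hat{\mathbf a}_{\rm final}-\mathbf a|^2\big\rangle_{k_0}\,dk_0.$$

The average is over histories starting at $k_0$. The unit vector $\mathbf a$ is the direction of $\mathbf f_{k_0}$ after rotation along the history, and $\hat{\mathbf a}_{\rm final}$ is taken at the final momentum.

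Keep only histories $k_0\to k_1\to k_2$ with exactly two jumps, at times $t+t_1$ and $t+t_1+\tau$, where $t_1,\tau\in[0,1]$. Lower their weight density to $e^{-2\Gamma}\tilde r_{k_0\to k_1}\tilde r_{k_1\to k_2}$. This density is at most $r_0^2$, and its total mass is at least $\beta=e^{-2\Gamma}c_0^2$.

For these histories $|\hat{\mathbf a}_{k_2}-\mathbf a|=|O_{k_1}(\tau)\mathbf e'-\mathbf v(\tau)|$, where

$$\mathbf e'=O_{k_0}(t_1)\,\mathbf f_{k_0}/|\mathbf f_{k_0}|,\qquad\mathbf v(\tau)=O_{k_2}(2-t_1-\tau)^{-1}\hat{\mathbf a}_{k_2}.$$

Neither vector depends on $k_1$. Apply Lemma 1 at fixed $k_0,t_1,k_2$. We take $\mathcal E$ to be the unit sphere in case (c) and the circle perpendicular to $\mathbf u$ in case (b). The histories with $|\hat{\mathbf a}_{k_2}-\mathbf a|\le\eta$ have weight at most $r_0^2|K|z(\eta)$. Choose $\eta$ so that this is at most $\beta/2$. Then

$$\|U(t+2,t)\mathbf f\|_1\le(1-\kappa)\|\mathbf f\|_1,\qquad\kappa=\beta\eta^2/4.$$

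**Step 3: the Hartree-Fock term.** In case (c), $\|\mathbf h\|_1\le2V_0N^2$. Equation (11) gives

$$N(t+2)\le[1-\kappa+4V_0N(t)]\,N(t).$$

In case (b), $U$ commutes with the projection perpendicular to $\mathbf u$, and $\|\mathbf u\times\mathbf h\|_1\le4V_0NN_\perp$. Equation (11) and Gronwall's inequality give

$$N_\perp(t+2)\le\big[1-\kappa+8V_0N(t)e^{8V_0N(t)}\big]N_\perp(t).$$

Since $N\to0$, both brackets are eventually below $1-\kappa/2$. Iteration completes the proof. ∎

### B. Whole momentum space

**Theorem 4.** *Let $\Lambda=\infty$.*

*(i) Let $\boldsymbol\Omega$ be a polynomial of degree $D$ in case (c), and let $w(q)\ge c(1+|q|)^{-b}$. Then every solution satisfies $N(t)\le Ct^{-\alpha}$, where $\alpha>0$ depends only on $d$, $D$ and $b$.*

*(ii) Let $W^b=0$. For every $\boldsymbol\Omega$ and every $\epsilon>0$, some solution of finite energy satisfies $N(t)\ge ct^{-2-\epsilon}$ for $t\ge1$.*

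*Proof of (i).* The exponents $A,a>0$ below depend only on $d,D,b$ and may change from line to line. Take $t$ large, and put $N=N(t)$ and $\Delta=N(t)-N(t+1)$.

For $L\ge1$, Theorem 1 gives $\int_t^{t+1}\Phi_L^2\le CL^A\Delta$. The Lipschitz constant of $\Phi_L$ is at most $CL^A$. Together these give $\Phi_L\le CL^A\Delta^{1/3}$ on $[t,t+1]$. Optimizing Eq. (9) over $L$ yields $\zeta\le C\Delta^a$.

Next put $L^2=2E/N$, so that $N_L\ge N/2$. Take $\mathbf g$ from Lemma 1 with $\mathbf e=\mathbf e(t)$. Equation (12) gives $\iint|\mathbf s_k||\mathbf s_{k'}||\mathbf g(\tau)|^2\le C\zeta$.

Let $P=|\mathbf g_1|^2+|\mathbf g_2|^2$. For $|k|,|k'|\le L$, the remainder of $\mathbf g$ after second order is at most $C\tau^3L^{3D}$. We solve for $\mathbf g_1$ and $\mathbf g_2$ in terms of $\mathbf g(\tau)$ and $\mathbf g(2\tau)$. For $\tau\le1/2$ this gives

$$\iint_{|k|,|k'|\le L}|\mathbf s_k||\mathbf s_{k'}|P\le C\zeta\tau^{-4}+C\tau^2L^{6D}.\tag{14}$$

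The function $P(k,k')$ is a polynomial of degree at most $4D$. By the proof of Lemma 1 it is not identically zero. Its maximum on the unit ball is therefore bounded below, uniformly in $\mathbf e$.

We use the Remez inequality [15]: a polynomial $P$ of degree at most $j$ on a convex body $B\subset\mathbb R^l$ satisfies $\sup_B|P|\le(4l|B|/|Z|)^j\sup_Z|P|$ for every measurable $Z\subset B$ of positive measure. It shows that $\{P\le\eta\}$ has measure at most $CL^{2d}\eta^{1/(4D)}$ in the region of Eq. (14).

The left side of Eq. (14) is thus at least $\eta[N^2/4-CL^{2d}\eta^{1/(4D)}]$. With $\eta$ a small constant times a suitable power of $N$, this is at least $cN^A$. Choose $\tau$ in the same way, so that the last term of Eq. (14) is at most half of this bound.

We obtain $\zeta\ge cN^A$, and hence $N(t+1)\le N(t)-cN(t)^A$, where we may take $A>1$. This recursion gives $N(t)\le Ct^{-1/(A-1)}$. ∎

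*Proof of (ii).* As for classical soft potentials [16], the slow decay comes from fast particles. For $|k|\ge1$, split the right side of Eq. (4) at $|p-k|=|k|/2$. The outer part is at most $C/|k|$. The inner region contains a mass of at most $4E/|k|^2$, and $n\le1$. It therefore contributes at most $C(E/|k|^2)^{(d-1)/d}\le C/|k|$.

Equation (5) now gives $\big|\partial_t|\mathbf s_k|\big|\le C/|k|$. Take sets $A_j\subset\{2^j\le|k|<2^{j+1}\}$, $j\ge1$, of measure $2^{-(2+\epsilon)j}$. Fill them with spin-up electrons and leave all other states empty. The energy is finite, and $|\mathbf s_k|\ge1/4$ on $A_j$ for $t\le c2^j$. Choosing the smallest $j$ for which this holds gives the claim. ∎

## VI. ELECTRON-HOLE EXCHANGE

We now add the exchange interaction of Ref. [1] and its erratum, which flips an electron spin together with a heavy-hole spin. As in Ref. [11], the holes are unpolarized. Let $X_{k\to k'}$ be the golden-rule spin-flip rate, including the hole occupation factors, and let it satisfy the bound in assumption 3.

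The added term has the form of the scattering integral in Eq. (2), with $W$ replaced by $X$ and with $\rho_{k'}$ replaced by

$$\sigma_+\rho_{k'}\sigma_-+\sigma_-\rho_{k'}\sigma_+=n_{k'}-s^z_{k'}\sigma_z.$$

Its contribution to Eq. (5) is

$$-\hat{\mathbf z}\int R^X_{k'\to k}s^z_{k'}dk'-\nu^X_k\mathbf s_k,\tag{15}$$

where $R^X$ and $\nu^X$ are given by Eq. (6) with $X$ in place of $W$. This agrees with Eqs. (17) and (19) of Ref. [11]. In the elastic approximation $X$ is symmetric, and $\nu^X_k=\int X_{k\to k'}dk'$ is the golden-rule rate $1/(2\tau_s)$.

Direct electron-hole scattering has the same kinematics as exchange scattering. We assume that its matrix element is at least as large on $K$, so that $W^b\ge X$.

**Theorem 5.** *If $W^b\ge X$, then for every state, precession field and Hartree-Fock field,*

$$-\dot N\ge\int\nu_k^X|\mathbf s_k|dk\ge\gamma_XN,\qquad\gamma_X=\inf_{k,t}\int\min(X_{k\to k'},X_{k'\to k})\,dk'.\tag{16}$$

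*In particular $N(t)\le N(0)e^{-\gamma_Xt}$.*

*Proof.* Equation (15) adds $\iint R^X_{k'\to k}|\mathbf s_{k'}|(1+e^z_ke^z_{k'})$ to the right side of Eq. (8). We have $R\ge R^X$, and

$$(1-\mathbf e_k\cdot\mathbf e_{k'})+(1+e_k^ze_{k'}^z)=2-e^x_ke^x_{k'}-e^y_ke^y_{k'}\ge1.$$

This gives the first inequality. The second follows because $R^X_{k\to k'}$ is a convex combination of $X_{k\to k'}$ and $X_{k'\to k}$. ∎

Both steps are sharp. The first is an equality when $\boldsymbol\Omega=0$ and all spins point along $x$. For the second, thermal holes give $X_{k'\to k}=e^{(\varepsilon_{k'}-\varepsilon_k)/k_BT}X_{k\to k'}$. Hence $\nu^X_k$ equals $\int\min(X_{k\to k'},X_{k'\to k})dk'$ when the electrons fill a Fermi sea whose surface passes through $k$. Equation (16) thus gives the exact limit of the suppression by Pauli blocking observed in Ref. [11].

## VII. CONCLUSION

Within the kinetic spin Bloch equations, Coulomb scattering together with inhomogeneous broadening removes all spin that is not protected by a conservation law. Neither Pauli blocking nor the Hartree-Fock field can prevent this.

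The results concern Eq. (2) in its standard form, which omits the spin splitting in the delta functions and the interference between direct and exchange electron-electron amplitudes. The constants in Theorems 1 and 5 are explicit. The rate in Theorem 3 comes from a compactness argument, and the exponent in Theorem 4(i) is not claimed to be optimal. No rate is proved in case (b) when $\mathbf u\cdot\mathbf S\ne0$.

## APPENDIX A: PROOF OF LEMMA 2

The argument combines smoothing with positivity near the diagonal, in the spirit of Bourgain's work on configurations in sets of positive density [17].

Suppose that $I(m_j,k_j)\to0$, and put $g_j(x)=m_j(k_j+x)$. Along a subsequence, $k_j\to k$ and $g_j\to g$ weakly-$*$ in $L^\infty$, with $\int g\ge\mu$. Let $H_x=\{y:(y-x)\cdot x=0\}$ and

$$\mathcal B(f,g)=\int\frac{dx}{|x|}f(x)\int_{H_x}g(y)\,dy.$$

Then $I(m_j,k_j)$ is $\mathcal B(g_j,g_j)$ restricted to pairs with $k_j+y-x\in K$.

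**Continuity.** The inner integral is the Radon transform $\mathcal Rg(\theta,r)$ at $x=r\theta$. The Fourier slice theorem gives

$$\|\mathcal Rg\|_2^2=C\int|\hat g(\xi)|^2|\xi|^{1-d}d\xi.$$

Consider a bounded sequence with fixed compact support that converges weakly-$*$ to zero. Its Fourier transforms tend to zero pointwise and boundedly, while the region $|\xi|>M$ contributes at most $CM^{1-d}$. So its Radon transforms tend to zero in $L^2$. It follows that, for any balls $B$ and $B'$,

$$\mathcal B(g_j1_B,g_j1_{B'})\to\mathcal B(g1_B,g1_{B'}).$$

**Positivity.** If $k\ne0$, choose an antisymmetric matrix $J_0$ and a set $Y\subset\{g>0\}$ of positive measure on which $k\cdot J_0x\le-c<0$. This is possible because $x\mapsto k\cdot J_0x$ can be made a nonzero linear form, and the sign of $J_0$ is free. If $k=0$, take $Y=\{g>0\}$ and any $J_0\ne0$.

Consider the open set of matrices $J=\epsilon J'$, with $\epsilon>0$ small and $J'$ antisymmetric and close to $J_0$. For these, $|k+Jx|<\Lambda$ on $Y$. Also $|Y\cap(1+J)^{-1}Y|>0$, by the continuity of linear substitutions in $L^1$.

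For $x\ne0$, the linear map $J\mapsto Jx$ is onto $x^\perp$, so it pulls null sets back to null sets. By Fubini's theorem, the pairs $(x,y)$ with $y\in H_x$, $g(x)g(y)>0$ and $|k+y-x|<\Lambda$ therefore have positive measure.

The open set $\{|k+y-x|<\Lambda\}$ is a countable union of products of balls $B\times B'$ whose closures lie inside it. For one of these, $\mathcal B(g1_B,g1_{B'})>0$. For large $j$ we have $I(m_j,k_j)\ge\mathcal B(g_j1_B,g_j1_{B'})$, and the right side has a positive limit. This is a contradiction. ∎

## APPENDIX B: THE GAS DOES NOT FREEZE

Let $\Lambda<\infty$, let $W^b$ be zero or elastic, and suppose that $N\to0$. Put $\varphi(f)=-f\ln f-(1-f)\ln(1-f)$ and $\Sigma=\int{\rm Tr}\,\varphi(\rho_k)dk$.

We first check the H theorem, using the regularization familiar from the scalar equation [18]:

$$\varphi_\epsilon(f)=-(f+\epsilon)\ln(f+\epsilon)-(1-f+\epsilon)\ln(1-f+\epsilon).$$

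Let $f_1,\dots,f_4$ be eigenvalues of $\rho$ at $k$, $p$, $k+q$, $p-q$, with eigenvectors $|1\rangle,\dots,|4\rangle$. The commutator in Eq. (2) does not change ${\rm Tr}\,\varphi_\epsilon(\rho_k)$. Evaluating the Coulomb term in these eigenbases and symmetrizing gives the contribution

$$\frac14\int dk\,dp\,dq\;w\,\delta(\cdots)\sum|\langle1|3\rangle|^2|\langle2|4\rangle|^2\,(x-y)\ln\frac{x_\epsilon}{y_\epsilon}$$

to $\dot\Sigma_\epsilon$. Here $x=f_3f_4(1-f_1)(1-f_2)$ and $y=f_1f_2(1-f_3)(1-f_4)$. The subscript $\epsilon$ means that $\epsilon$ is added to each factor.

Since $x_\epsilon-x$ and $y_\epsilon-y$ are $O(\epsilon)$, we have $(x-y)\ln(x_\epsilon/y_\epsilon)\ge-C\epsilon\ln(1/\epsilon)$. The measure is finite. The elastic term is nonnegative because $\varphi_\epsilon$ is concave. Letting $\epsilon\to0$ shows that $\Sigma$ is nondecreasing.

If $\Sigma$ vanishes at all times, then $|\mathbf s_k(t)|\in\{0,\tfrac12\}$. By continuity in time, $N$ is constant, and hence $N\equiv0$.

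Otherwise $\Sigma\ge\Sigma_0>0$ at late times. Concavity and $\varphi(f)\le2\sqrt{f(1-f)}$ give ${\rm Tr}\,\varphi(\rho_k)\le4\sqrt{n_k(1-n_k)}$. The Cauchy-Schwarz inequality then yields

$$\int n_k(1-n_k)dk\ge\frac{\Sigma_0^2}{16|K|},$$

which is Eq. (13). ∎
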